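\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\title{Removable trees in highly connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A subgraph of a $k$-connected graph is removable if deleting its vertices leaves a $k$-connected graph. Mader conjectured that minimum degree $\lfloor 3k/2\rfloor+m-1$ forces a removable copy of any given tree on $m$ vertices. We prove this for all caterpillars and all $k$. For arbitrary trees with $m\geq2$ we prove it up to an additive error of $\min\{m-2,7k\}$. This at least halves the previous general bound $3k+4m-6$, and determines the required minimum degree asymptotically whenever $m/k$ tends to $0$ or to infinity.
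\end{abstract}

\section{Introduction}

Many inductive arguments about connectivity begin by finding a part of the graph that can be spared. Call a subgraph, or a set of vertices, of a $k$-connected graph \emph{removable} if the graph remains $k$-connected after its vertices are deleted. The basic result in this direction is due to Chartrand, Kaugars and Lick~\cite{CKL}: every $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor$ has a removable vertex.

Fujita and Kawarabayashi~\cite{FK} conjectured that larger minimum degree forces a removable connected subgraph of any prescribed order. Mader~\cite{MaderPaths} proved that minimum degree $\lfloor 3k/2\rfloor+m-1$ even forces a removable path on $m$ vertices, and proposed that the same holds for every tree.

\begin{conjecture}[Mader~\cite{MaderPaths}]\label{conj}
Let $T$ be a tree on $m$ vertices. Every $k$-connected graph of minimum degree at least $\lfloor 3k/2\rfloor+m-1$ contains a removable copy of $T$.
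\end{conjecture}

The conjecture is known for small connectivity. The case $k=1$ is a theorem of Diwan and Tholiya~\cite{DT}. After a series of papers on special trees, including one on caterpillars and spiders in $2$-connected graphs~\cite{HLLY}, Hong and Liu~\cite{HL} settled the cases $k=2,3$. The analogous question in which only the edges of the tree are deleted was recently resolved by Clay and Jord\'an~\cite{CJ}; see~\cite{LN} for an extension to forests and an account of the area.

Much less is known for general $k$. It is not even obvious that some minimum degree suffices. Mader~\cite{MaderTrees} proved this with a bound quadratic in $k+m$. To our knowledge the best bound so far is $3k+4m-6$, due to Liu, Ying and Hong~\cite{LYH}. Its coefficients of $k$ and $m$ exceed the conjectured ones by factors of two and four, respectively. In this paper we obtain the correct coefficient for each of the two parameters. Our error term involves the following quantity.

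\begin{defin}
For a tree $T$, let $b(T)$ be the minimum, over all paths $P$ in $T$, of the number of vertices outside $P$ that are not leaves of $T$.
\end{defin}

Thus $b(T)=0$ exactly when $T$ is a caterpillar, and $b(T)\leq m-2$ for every tree on $m\geq 2$ vertices.

\begin{theorem}\label{thm:main}
Let $k\geq1$ and let $T$ be a tree on $m$ vertices. Every $k$-connected graph of minimum degree at least
\[
\lfloor 3k/2\rfloor+m-1+\min\{b(T),7k\}
\]
contains a removable copy of $T$.
\end{theorem}

In particular, Conjecture~\ref{conj} holds for every caterpillar and every $k$, which extends Mader's theorem on paths. For every tree with $m\geq2$, minimum degree $\lfloor 3k/2\rfloor+2m-3$ suffices. We do not obtain the exact conjectured bound for all trees; that remains open for $k\geq4$.

Theorem~\ref{thm:main} does settle the asymptotics of the problem in both of its natural limits. Let $k,m\geq2$, and write $f(k,T)$ for the least minimum degree that forces a removable copy of $T$. The complete graph $K_{k+m-1}$ shows that $f(k,T)\geq k+m-1$. For a second lower bound, replace each vertex of a long cycle by a clique of order $\lfloor k/2\rfloor$, join consecutive cliques completely, and add a universal vertex if $k$ is odd. This graph is $k$-connected and has no removable set of $m$ vertices, so $f(k,T)\geq\lfloor 3k/2\rfloor$. Consequently,
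\[
f(k,T)=3k/2+O(m)\qquad\text{and}\qquad f(k,T)=m+O(k),
\]
and $f(k,T)=(1+o(1))(3k/2+m)$ whenever $m/k\to0$ or $m/k\to\infty$.

Our proof has a parallel in the way Dragani\'c and Krivelevich~\cite{DK} construct disjoint connected dominating sets in pseudorandom graphs. Using the Friedman--Pippenger technique with rollbacks~\cite{FP,DKN}, they occupy far more vertices than they need, while maintaining an invariant that always allows one more step. Once the occupied set contains a useful path, they keep that path and return everything else. We work in a graph with no expansion, with an invariant about disjoint paths. We delete vertices, possibly many more than $m$, until the deleted set is forced to contain $T$, and then return the surplus. This gives the error term $b(T)$. The proof for the error term $7k$ resembles the outer structure of their argument: disjoint pieces are joined by an economical forest, and the remaining vertices are attached because they have many neighbours in what has been built.

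\section{Preliminaries}

\textbf{Notation.} All graphs are finite and simple. For $X\subseteq V(H)$, we write $N_H(X)$ for the set of vertices outside $X$ with a neighbour in $X$, and call these the neighbours of $X$. A \emph{separation} of $H$ is a partition $(C,Q,D)$ of $V(H)$ such that $C$ and $D$ are nonempty and no edge joins them; its \emph{order} is $|Q|$. A graph is $k$-connected if it has more than $k$ vertices and no separation of order less than $k$. As is necessary in Conjecture~\ref{conj}, we also regard $K_1$ as $1$-connected. A \emph{fan} from a vertex $v$ to a set $S\not\ni v$ consists of $|S|$ paths from $v$, one to each vertex of $S$, any two of which share only $v$. We use the fact that a graph of minimum degree at least $m-1$ contains every tree on $m$ vertices.

\subsection{Tools from connectivity}

We begin with the invariant. Passing repeatedly to a minimal set with $k$ neighbours is a device from Mader's proof for paths~\cite{MaderPaths}.

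\begin{defin}
Let $S$ be a set of $k$ vertices in a graph $H$. A nonempty set $X\subseteq V(H)\setminus S$ is \emph{tight} in $(H,S)$ if it has exactly $k$ neighbours, every nonempty subset of $X$ has at least $k$ neighbours, and $H-X$ contains $k$ disjoint, possibly trivial, paths from $N_H(X)$ to $S$.
\end{defin}

\begin{lemma}\label{lem:tight}
Let $X$ be tight in $(H,S)$. Then the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{t:fan} Every vertex of $X$ has a fan to $S$.
\item\label{t:sub} Every nonempty subset of $X$ with exactly $k$ neighbours is tight.
\item\label{t:step} If $X$ is an inclusion-minimal tight set and $|X|\geq2$, then $X\setminus\{x\}$ is tight in $(H-x,S)$ for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v\in X$. If fewer than $k$ vertices other than $v$ met all paths from $v$ to $N_H(X)$, then after their deletion the component of $v$ would be a subset of $X$ with fewer than $k$ neighbours. So Menger's theorem gives a fan from $v$ to $N_H(X)$, whose internal vertices lie in $X$. Extend it along the $k$ given paths.

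(b) Let $X'$ be such a subset, and take a fan from a vertex of $X'$ to $S$. Each of its $k$ paths meets the $k$-element set $N_H(X')$, and hence meets it exactly once. The parts of the paths from $N_H(X')$ to $S$ therefore avoid $X'$.

(c) By (b) and minimality, every nonempty subset of $X\setminus\{x\}$ has at least $k+1$ neighbours in $H$, and so at least $k$ in $H-x$. The neighbourhood of $X\setminus\{x\}$ in $H-x$ is contained in $N_H(X)$, and thus equals it. The same $k$ paths can be used.
\end{proof}

The following three known results are needed only for the error term $7k$.

\begin{theorem}[Mader~\cite{Mader72}]\label{thm:mader}
Every graph of minimum degree at least $4k$ has a $(k+1)$-connected subgraph.
\end{theorem}

\begin{theorem}[Stiebitz~\cite{St}]\label{thm:stiebitz}
The vertices of a graph of minimum degree at least $s+t+1$ can be partitioned into two nonempty sets inducing subgraphs of minimum degree at least $s$ and $t$, respectively.
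\end{theorem}

\begin{lemma}[Hind and Oellermann~\cite{HO}; see also~\cite{CK}]\label{lem:reduction}
Let $H$ have an independent set of terminals, no two of which can be separated by deleting fewer than $k$ non-terminals. If an edge $e$ joins two non-terminals, then at least one of $H-e$ and $H/e$ has the same property.
\end{lemma}

\subsection{Embedding and moving trees}

We will delete vertices in a maximum adjacency order, also known as maximum cardinality search~\cite{NI,TY}.

\begin{defin}
Let $Y$ be a set of vertices and let $z_1,\ldots,z_t$ be distinct vertices outside $Y$. Order these vertices by listing $Y$ arbitrarily and then $z_1,\ldots,z_t$, and let $d^-(z)$ be the number of neighbours of $z$ that precede it. The sequence is \emph{greedy over $Y$} if, whenever $i<j$, at most $d^-(z_i)$ neighbours of $z_j$ precede $z_i$.
\end{defin}

The next lemma, an embedding along an ordering in the spirit of~\cite{DT}, extracts a tree from such a sequence. Only the last vertex needs to have large degree, and the vertices of $Y$ are used only as leaves.

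\begin{lemma}\label{lem:greedy}
Let $T^*$ be a rooted tree on $n$ vertices, and let $L$ be a set of leaves other than the root. Let $z_1,\ldots,z_t$ be greedy over a disjoint union $Y=Y_0\cup Y_1$, where $|Y_1|\leq|L|$. If $d^-(z_t)\geq n-1+|Y_0|$, then $Y_1\cup\{z_1,\ldots,z_t\}$ contains a copy of $T^*$ rooted at $z_t$.
\end{lemma}

\begin{proof}
Put $d=d^-(z_t)$ and map the root to $z_t$. We embed the other vertices one by one, parents before children, leaving $L$ to the end. Let $\lambda(z)$ be the current number of used vertices that come after $z$. We maintain that the image $z$ of each vertex outside $L$ lies outside $Y$ and satisfies
\begin{equation}\label{eq:level}
d^-(z)\geq d-\lambda(z).
\end{equation}
This holds for the root, and it cannot be spoiled by using more vertices.

Suppose that $j$ vertices have been embedded, and that the parent of the next one is mapped to $z$. Exactly $j-1-\lambda(z)$ used vertices precede $z$. Hence $z$ has at least
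\[
d-j+1\geq n-j+|Y_0|
\]
unused earlier neighbours. If the next vertex is in $L$, choose any of these outside $Y_0$.

Otherwise $n-j>|L|$, so there are more than $|Y|$ of them, and the last one, say $z'$, lies outside $Y$. We choose $z'$. If $\mu$ used vertices lie strictly between $z'$ and $z$, then at least $d^-(z)-1-\mu$ neighbours of $z$ precede $z'$. Since the sequence is greedy,
\[
d^-(z')\geq d-\lambda(z)-1-\mu=d-\lambda(z'),
\]
which is~\eqref{eq:level} for $z'$.
\end{proof}

We also need to move an existing copy of a tree so as to release a vertex. Lemmas of this kind were introduced by Hong and Liu~\cite{HL}. We include a proof of the form we use.

\begin{lemma}\label{lem:move}
Let $H$ contain a copy of a tree $T$ on $m$ vertices. Let $X$ be a nonempty proper subset of $V(H)$ such that every vertex outside $X$ has degree at least $m$. Then some copy of $T$ in $H$ misses a vertex of $X$.
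\end{lemma}

\begin{proof}
Identify $T$ with a copy. We may assume that $X\subseteq V(T)$, and we root $T$ at a vertex of $X$. Let $\Sigma$ consist of $X$ and all ancestors of its vertices. Call a vertex of $\Sigma$ \emph{inner} if it has a child in $\Sigma$, and let $M$ be the set of vertices of $T$ outside $\Sigma$ whose parents are in $\Sigma$.

Start with $Y=V(H)\setminus(\Sigma\cup M)$, which is nonempty because $|V(H)|>m$. As long as some $c\in M\setminus Y$ has a parent with a neighbour in $Y$, add $c$ to $Y$. For every $v$ in the final set $Y$, tracing back these additions gives distinct vertices $v=c_1,\ldots,c_j$ of $Y$ such that $c_j\notin M$ and, for $i<j$, the vertex $c_i$ is in $M$ and its parent is adjacent to $c_{i+1}$. Moving each $c_i$ with $i<j$ to $c_{i+1}$ gives an embedding $\psi_v$ of $T[\Sigma\cup M]$ that misses $v$. It fixes all vertices outside $Y$ and maps $M\cap Y$ into $Y$.

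Choose a deepest inner vertex $a$ with a neighbour $v\in Y$, and let $B$ consist of a child of $a$ in $\Sigma$ together with all its descendants. If no inner vertex has a neighbour in $Y$, let $B=V(T)$ and choose $v\in Y$ arbitrarily. In either case $B$ contains a vertex $y\in X$, and no inner vertex in $B$ has a neighbour in $Y$.

Let $\ell$ be the number of childless vertices in $B$. If a vertex of $B\setminus Y$ has a neighbour in $Y$, then it is not inner, so all its proper descendants are in $Y$. No such vertex is therefore an ancestor of another, and hence
\begin{equation}\label{eq:antichain}
|N_H(Y)\cap B|\leq\ell.
\end{equation}

We now embed $T$ in three rounds. First embed $(\Sigma\cup M)\setminus B$ by $\psi_v$. This uses every vertex outside $Y\cup B$. Extend it greedily to $T-B$, avoiding $(B\setminus Y)\cup\{v\}$. At each step the parent is mapped outside $X$, and at most $(m-|B|-2)+|B|+1=m-1$ of its neighbours are unavailable.

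Next map the root of $B$ to $v$, and embed the other vertices of $B$ that have children into $Y$, parents first. By~\eqref{eq:antichain}, at most $(m-|B|)+(|B|-\ell-1)+\ell=m-1$ neighbours of the parent are unavailable at each step.

Finally, embed the remaining childless vertices anywhere except at $y$. Their parents are mapped into $Y$, and again at most $m-1$ neighbours are unavailable. The resulting copy misses $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $G$ be $k$-connected and put $h=\lfloor k/2\rfloor$. Under our degree assumption, deleting at most $m$ vertices leaves at least $k+h$ vertices. Such a set is thus removable unless its deletion leaves a separation of order less than $k$. We treat the two error terms separately.

\subsection{The error term $b(T)$}

Write $b=b(T)$ and assume that $\delta(G)\geq k+h+m-1+b$. Let $P=p_1\ldots p_s$ be a path attaining $b(T)$, and let $T_i$ be the component of $T-E(P)$ that contains $p_i$. List the vertices of $T$ by going through $T_1,\ldots,T_s$ in turn, with $p_i$ last among the vertices of $T_i$. A \emph{prefix} is the image of a proper, possibly empty, initial segment of this list under an embedding of $T$ in $G$.

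A \emph{trap} is a quadruple $(F,A,S,B)$, where $F$ is a removable prefix and $(A,S,B)$ is a separation of $G-F$ of order $k$. Its \emph{size} is $|A|+|F|$. We will see that every copy of $T$ that is not removable yields a trap. The following lemma, which contains the rollback step, finds a new copy inside a given trap.

\begin{lemma}\label{lem:trap}
For every trap $(F,A,S,B)$, there are a copy $T'$ of $T$ in $G[A\cup F]$ and a set $K\subseteq A\setminus V(T')$ with $|K|\geq h$, such that every vertex of $K$ has a fan to $S$ in $G[(A\cup S)\setminus V(T')]$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an embedding that defines $F$, and let $Y\subseteq F$ consist of the images of leaves outside $P$. Apart from $Y$ and images of vertices of $P$, the set $F$ has at most $b$ vertices. For $u\in A$, let $i(u)$ be the largest $i$ such that $\varphi(p_i)$ is in $F$ and is adjacent to $u$, and put $i(u)=0$ if there is none. Since $p_s$ is last in the list, $i(u)<s$.

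Put $H=G[A\cup S]$. As $G-F$ is $k$-connected, $A$ is tight in $(H,S)$. Let $A_0\subseteq A$ be a minimal tight set. At time $t$ we will have deleted a set $R_t=\{x_1,\ldots,x_t\}$, and will have a minimal tight set $A_t$ in $(H-R_t,S)$. For $u\in A_t$, let $w_t(u)$ be the number of its neighbours in $Y\cup R_t$. Call $u$ \emph{ready} if $w_t(u)+i(u)\geq m-1$. Counting the neighbours of $u$ in $G$ gives
\[
\delta(G)\leq(|A_t|-1)+k+w_t(u)+i(u)+b,
\]
and so
\begin{equation}\label{eq:size}
|A_t|\geq h+m-w_t(u)-i(u).
\end{equation}

If no vertex of $A_t$ is ready, then $|A_t|\geq h+2$. In that case choose $x_{t+1}\in A_t$ maximising $w_t$. By Lemma~\ref{lem:tight}\ref{t:step}, the set $A_t\setminus\{x_{t+1}\}$ is tight in $(H-R_{t+1},S)$, and we let $A_{t+1}$ be a minimal tight subset of it.

The sets $A_t$ shrink, so there is a first time $t$ at which some $u\in A_t$ is ready. We claim that $|A_t|\geq h+1$. For $t=0$ this follows from $\delta(G)\leq|A_0|-1+k+|F|$ and $|F|\leq m-1$. For $t\geq1$, the vertex $u$ was not ready one step earlier, so $w_t(u)+i(u)=m-1$ and~\eqref{eq:size} applies. Put $K=A_t\setminus\{u\}$. By parts \ref{t:step} and \ref{t:fan} of Lemma~\ref{lem:tight}, every vertex of $K$ has a fan to $S$ in $H-R_t-u$.

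It remains to find $T'$ within $F\cup R_t\cup\{u\}$; all unused vertices of this set are then returned to the graph. Write $i=i(u)$. We keep the images of $T_1,\ldots,T_i$ under $\varphi$, all of which lie in $F$. Let $Y_0$ be the part of $Y$ that they occupy, and put $Y_1=Y\setminus Y_0$. Let $T^*$ be the rest of $T$, rooted at $p_{i+1}$, and let $L$ be the set of leaves of $T$ that lie in $T^*$ but not on $P$. Then $|Y_1|\leq|L|$ and
\[
w_t(u)\geq m-1-i\geq|V(T^*)|-1+|Y_0|.
\]
Since the sets $A_j$ are nested, the sequence $x_1,\ldots,x_t,u$ is greedy over $Y$. Lemma~\ref{lem:greedy} gives a copy of $T^*$ in $Y_1\cup R_t\cup\{u\}$ rooted at $u$. If $i=0$ this is $T'$. Otherwise we join it to the retained part by the edge $\varphi(p_i)u$.
\end{proof}

Now suppose that no copy of $T$ is removable. Given any copy, delete its vertices in the order of our list until $k$-connectivity first fails. This gives a removable prefix $F'$, a next vertex $y$, and a separation $(C,Q,D)$ of $G-F'-y$ of order less than $k$. Since $G-F'$ is $k$-connected, $|Q|=k-1$. Hence $(F',C,Q\cup\{y\},D)$ is a trap, and the same holds with $C$ and $D$ interchanged.

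Traps therefore exist. Choose a trap $(F,A,S,B)$ of minimum size, take $T'$ and $K$ from Lemma~\ref{lem:trap}, and obtain $F',y,C,Q,D$ from $T'$ as above. Note that $F'\cup\{y\}\subseteq A\cup F$. Put $c=|C\cap S|$ and $d=|D\cap S|$, and name the sides so that $c\leq d$. Then $c\leq h$, and
\begin{equation}\label{eq:cut}
|Q\cap A|+|Q\cap B|<k-|Q\cap S|=c+d.
\end{equation}

We first show that $|Q\cap A|\geq c$. If $K\subseteq Q$, this follows from $|K|\geq h$. Otherwise some vertex of $K$ lies in $C$ or $D$. At least $c$ paths of its fan end on the opposite side, and each of them has an internal vertex in $Q\cap A$.

By~\eqref{eq:cut} we now have $|Q\cap B|<d$. The set $B$ is tight in $(G[B\cup S],S)$, so each of its vertices has a fan to $S$ in that graph. For a vertex of $B\cap C$, this fan would contain $d$ vertices of $Q\cap B$. Hence $B\cap C=\emptyset$.

The disjoint sets $C$, $F'\cup\{y\}$ and $Q\cap A$ thus all lie in $A\cup F\cup(C\cap S)$. It follows that
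\[
|C|+|F'|+1\leq|A|+|F|+c-|Q\cap A|\leq|A|+|F|.
\]
We have found a smaller trap, a contradiction.

\subsection{The error term $7k$}

Assume now that $\delta(G)\geq k+h+m-1+7k$. A \emph{piece} is a set of more than $k$ vertices that induces a $k$-connected graph. Let $W_1,\ldots,W_p$ be disjoint pieces. A set $J$ containing them \emph{joins} them if, for every set $Q$ of fewer than $k$ vertices, all the sets $W_i\setminus Q$ lie in one component of $G[J\setminus Q]$.

Choose disjoint pieces $W_1,\ldots,W_p$ and a set $J$ joining them such that $G-J$ contains a copy of $T$. This is possible with $p=0$ and $J=\emptyset$. We take $p$ as large as possible and, subject to that, $|J|$ as small as possible. The maximality of $p$ has the following consequence.

\begin{lemma}\label{lem:sparse}
Every nonempty set $U\subseteq V(G)\setminus J$ has a vertex with fewer than $m+7k$ neighbours in $U$. In particular, $p\geq1$.
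\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:stiebitz}, we can split $U$ into sets $U_1,U_2$ inducing graphs of minimum degree at least $4k$ and $m-1+3k$, respectively. By Theorem~\ref{thm:mader}, $U_1$ contains a piece $W$. If $p=0$, this already contradicts maximality, since $G[U_2]$ contains $T$.

Otherwise, take $k$ disjoint paths $P_1,\ldots,P_k$ from $W$ to $W_1$ whose total vertex set $L$ is as small as possible. A vertex outside $L$ has at most three neighbours on each path, as four would give a shortcut.

We claim that $U_2\not\subseteq L$. Suppose otherwise. For each $P_i$ meeting $U_2$, let $u_i$ be its first vertex in $U_2$. This vertex has at least $2k$ neighbours in $U_2$. So it has a neighbour $v_i\in U_2$ on some path $P_{\sigma(i)}$ that is not one of the first two vertices of $U_2$ on that path. Choose a cycle of the map $\sigma$. For every $i$ on this cycle, replace $P_i$ by the path that follows $P_i$ up to $u_i$ and then follows $P_{\sigma(i)}$ from $v_i$. The new paths are disjoint and use fewer vertices, a contradiction.

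Thus $G[U_2\setminus L]$ is nonempty and has minimum degree at least $m-1$, so it contains $T$. This copy avoids $J\cup W\cup L$, which joins $p+1$ pieces, a contradiction. Finally, if $p=0$ then $J=\emptyset$, and $U=V(G)$ violates what we have just proved.
\end{proof}

Next we describe $J$. Add to $G[J]$ a new terminal adjacent to all of $W_i$, for each $i$, and apply Lemma~\ref{lem:reduction} until no edge joins two non-terminals. The remaining non-terminals correspond to a family $\mathcal F$ of disjoint trees in $G[J]$. For any division of the terminals into two nonempty classes, the non-terminals adjacent to both classes separate them. Hence:
\begin{equation}\label{eq:cross}
\parbox{0.8\textwidth}{for every division of the pieces into two nonempty classes, at least $k$ members of $\mathcal F$ meet a piece from each class.}
\end{equation}
Conversely, the pieces together with any family of disjoint connected sets satisfying~\eqref{eq:cross} form a joining set. Indeed, after fewer than $k$ vertices are deleted, each piece remains connected and each division is still crossed by an intact member.

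By the minimality of $J$, every vertex of $J$ therefore lies in a piece or in a tree of $\mathcal F$. Moreover, every vertex of degree at most one in such a tree lies in a piece. The next lemma is a further consequence of minimality.

\begin{lemma}\label{lem:shortcut}
Let $r\notin J$ be such that $G-J-r$ contains $T$, and let $Q\subseteq J$. If the component $C$ of $r$ in $G[(J\cup\{r\})\setminus Q]$ meets no piece, then $r$ has at most $3|Q|/2$ neighbours in $J$.
\end{lemma}

\begin{proof}
All neighbours of $r$ in $J$ lie in $C\cup Q$. Let $F\in\mathcal F$ meet $C$, and put $q=|V(F)\cap Q|$. A vertex of $F$ in $C$ lies on a path of $F$ with both ends in pieces. This path leaves $C$ in both directions, so $q\geq2$. Thus at most $|Q|/2$ trees meet $C$, and it suffices to show that $r$ has at most $q+1$ neighbours in $F$.

Suppose it has at least $q+2$. From each vertex of $V(F)\cap Q$, take a shortest path in $F$ to a neighbour of $r$. Let $F'$ consist of $r$, the vertices of these $q$ paths, and $V(F)\setminus C$. This set is connected, since every component of $F-C$ meets $Q$. It contains all vertices of $F$ that lie in pieces. It also contains at most $q$ neighbours of $r$, one on each chosen path, so $|F'|<|V(F)|$. Replacing $F$ by $F'$ preserves~\eqref{eq:cross} and gives a smaller joining set inside $J\cup\{r\}$. Its complement contains $T$, contrary to the choice of $J$.
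\end{proof}

We now attach the remaining vertices. Let $Z\supseteq J$ be maximal subject to the following conditions, both of which hold for $Z=J$:
\begin{itemize}
\item $G-Z$ contains a copy of $T$;
\item whenever $|Q|<k$, every vertex of $Z\setminus(J\cup Q)$ lies in the component of $G[Z\setminus Q]$ that meets the pieces.
\end{itemize}
Put $U=V(G)\setminus Z$, and let $X$ be the set of vertices in $U$ with at least $k+h$ neighbours in $Z$. Every vertex of $U\setminus X$ has at least $m+7k$ neighbours in $U$, so $X\neq\emptyset$ by Lemma~\ref{lem:sparse}.

We claim that every copy of $T$ in $G[U]$ contains $X$. Suppose that some copy misses $r\in X$. By the maximality of $Z$, there is a set $Q\subseteq Z$ with $|Q|<k$ such that the component of $r$ in $G[(Z\cup\{r\})\setminus Q]$ meets no piece. By the second condition, this component lies in $J\cup\{r\}$. Lemma~\ref{lem:shortcut}, applied with $Q\cap J$, bounds the number of neighbours of $r$ in $Z$ by
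\[
\tfrac32|Q\cap J|+|Q\setminus J|\leq\tfrac32(k-1)<k+h,
\]
a contradiction. Lemma~\ref{lem:move}, applied to $G[U]$, now shows that $X=U$. Hence $U$ is exactly the vertex set of a copy of $T$.

It remains to check that $G[Z]$ is $k$-connected. If it is not, then for some $Q$ with $|Q|<k$ the graph $G[Z\setminus Q]$ has a component $C$ that meets no piece. By the second condition, $C\subseteq J$. The graph $G[C]$ has minimum degree at least $\delta(G)-m-(k-1)\geq4k$. By Theorem~\ref{thm:mader}, some set $L\subseteq C$ induces a $(k+1)$-connected graph. We will assign distinct vertices of $Q$ to the vertices of $L$.

Let $x\in L$. By minimality, $J\setminus\{x\}$ does not join the pieces. So there is a set $Q_x\ni x$ of at most $k$ vertices such that the sets $W_i\setminus Q_x$ do not all lie in one component of $G[J\setminus Q_x]$. Each of these sets is connected, because $x$ lies in no piece, and $L\setminus Q_x$ is connected as well. Choose a component $D$ of $G[J\setminus Q_x]$ that meets a piece but does not meet $L$.

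Divide the pieces according to whether they meet $D$. Every tree of $\mathcal F$ crossing this division meets $Q_x$. By~\eqref{eq:cross}, there are exactly $k$ such trees, and each contains exactly one vertex of $Q_x$. One of them, say $F$, contains $x$. Some component $F_x$ of $F-x$ meets a piece and lies in $D$. The path in $F$ from $x$ to that piece leaves $C$, so $F_x$ contains a vertex of $Q$.

Since $F_x$ avoids $L$, it is a component of $F-L$, and its only neighbour in $F$ is $x$. The trees $F_x$ for $x\in L$ are therefore pairwise disjoint. This gives $|L|\leq|Q|<k$, a contradiction. Hence the copy of $T$ on $U$ is removable, and the proof of Theorem~\ref{thm:main} is complete.\hfill$\square$

\section{Concluding remarks}

Mader's conjecture is now known for caterpillars at every connectivity, and for all trees up to an additive term that is linear in the smaller of $k$ and $m$. Removing this term remains open.

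In our first argument, the term $b(T)$ is used only in Lemma~\ref{lem:trap}. A prefix can be reused through its leaves and through one path, but its other vertices may be lost when the tree is embedded again. Proving that lemma with minimum degree $\lfloor 3k/2\rfloor+m-1$, for any one ordering of the vertices of $T$, would prove the conjecture for $T$.

In our second argument, the attachment step already works at the conjectured degree. The extra $7k$ is spent on finding and joining a new piece, and on excluding a component inside the connecting forest. It would be interesting to avoid these losses when $m$ is large in terms of $k$, which would leave only finitely many trees for each $k$.

\end{document}
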